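\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the number of critical points of Laplace--Beltrami eigenfunctions on real-analytic surfaces}
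\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an arbitrary increasing function $\omega$, we construct a real-analytic metric on the two-dimensional torus with eigenfunctions $\phi_j$ of eigenvalues $\mu_j^2\to\infty$ such that $\phi_j$ has at least $\omega(\mu_j)$ nondegenerate local maxima. This answers a question of Buhovsky, Logunov and Sodin in the lowest possible dimension. Each $\phi_j$ also has a level set with at least $\omega(\mu_j)$ components, so no universal Courant-type bound holds for sums of eigenfunctions on analytic surfaces.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a closed Riemannian surface and let $\phi$ be a real eigenfunction of frequency $\mu$:
$$-\Delta_g\phi=\mu^2\phi .$$
How many isolated critical points can $\phi$ have? On the round sphere and on flat tori, $\phi$ is an algebraic or trigonometric polynomial of degree $O(\mu)$, and B\'ezout-type estimates give $O(\mu^2)$. Since the work of Donnelly and Fefferman \cite{DF}, eigenfunctions of any real-analytic metric are known to resemble such polynomials in other respects, for example in the length of their zero sets. One could hope that the resemblance extends to critical points.

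The study of their number goes back to Yau \cite[Problem 76]{Yau}. Jakobson and Nadirashvili \cite{JN} found a torus on which it stays bounded along a sequence of eigenfunctions. Gu and Yau \cite{GY} showed that among orientable surfaces this requires a torus with a Killing field. Xie, Yau and Zhang \cite{XYZ} proved the sharp lower bound $c\mu$ on every closed surface other than a nonflat torus with infinite isometry group.

For smooth metrics there is no upper bound. Buhovsky, Logunov and Sodin \cite{BLS} constructed a smooth metric on $\T^2$ with a sequence of eigenfunctions having infinitely many isolated critical points, and level sets with infinitely many components (see also \cite{EPS,BCH}). Any prescribed finite rate of growth occurs for a smooth metric on $\T^2$ \cite[Theorem 1.2]{XYZ}. Upper bounds reappear if small oscillations are discarded \cite{PS,BPPPSS}.

These results leave the analytic case open. Zelditch \cite{Zel} pointed out that no bound was known there. As noted in \cite[Section 1]{BLS}, an eigenfunction of an analytic metric has finitely many isolated critical points, and that paper raises the question of whether their number has an asymptotic upper bound in terms of the eigenvalue.

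\subsection{Main results}

We show that the answer is negative, already for surfaces.

\begin{theorem}\label{main}
Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing. There exist a real-analytic metric $g$ on the two-dimensional torus and real eigenfunctions $-\Delta_g\phi_j=\mu_j^2\phi_j$, with $\mu_j\to\infty$, such that for every $j$:
\begin{enumerate}
\item $\phi_j$ has at least $\omega(\mu_j)$ nondegenerate local maxima;
\item each of the sets $\{\phi_j=1\}$ and $\{\phi_j>1\}$ has at least $\omega(\mu_j)$ connected components.
\end{enumerate}
\end{theorem}

In particular, no bound of the form $C_g\,\omega(\mu)$, with $\omega$ independent of $g$, holds for the number of isolated critical points on analytic surfaces. The second assertion gives the same conclusion for nodal domains of sums of eigenfunctions.

\begin{corollary}\label{courant}
For every sequence of integers $(n_k)$ there is a real-analytic metric on the two-dimensional torus such that, for infinitely many $k$, some linear combination of the first $k$ eigenfunctions has at least $n_k$ nodal domains.
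\end{corollary}

\begin{remark}\label{klein}
Both statements also hold on the Klein bottle. We make no claim about the other closed surfaces.
\end{remark}

The examples of \cite{BLS} have a circle of isometries, and are obtained by modifying the metric in infinitely many disjoint bands. Analytic perturbations cannot be localized in this way, and our metrics are not required to have a continuous symmetry. We start instead from a Gaussian beam, in the sense of \cite{BL,Ral}. By a small analytic change of the metric we reshape its exponentially small tail, until the tail has a whole closed curve of critical points. We then break up this curve.

Producing the curve is an overdetermined problem of Schiffer type. Such problems lose derivatives in standard function spaces, a difficulty overcome by Fall, Minlend and Weth \cite{FMW} with anisotropic spaces. One factor in our weights serves the same purpose. We also use a radius of analyticity that varies with the distance from the curve, as in the abstract Cauchy--Kovalevskaya theorem \cite{Nir}.

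\section{Definitions and notation}

\subsection{Constants}
Fix an irrational $\ka\in(0.999,1)$, and put $\rho_0=10^{-4}$, $\si_0=1/40$ and $\jb j=1+|j|$. The radius $\rho$ always lies in $[\rho_0,2\rho_0]$. The letter $l$ denotes a large integer, and
$$\la=l+\ka/2 .$$
Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, are independent of $\rho$, of $l$ and of Fourier indices.

\subsection{The metrics}
Let $\T^2=(\R/\pi\Z)\times(\R/2\pi\Z)$, with coordinates $(s,\theta)$, and let $\Gamma=\{s=\pi/2\}$. We write $f^\Gamma(\theta)=f(\pi/2,\theta)$. For a small real function $t$ on $\T^2$ set
$$q_t=e^{-2t}-\ka^2\sin^2s,\qquad g_t=q_t\,(ds^2+e^{2t}d\theta^2).$$
Then $\Delta_{g_t}=q_t^{-1}\Delta_t$, where
$$\Delta_t=e^{-t}\big(\partial_se^t\partial_s+\partial_\theta e^{-t}\partial_\theta\big)=\partial_s^2+t_s\partial_s+e^{-2t}(\partial_\theta^2-t_\theta\partial_\theta).$$
We put $P_{t,E}=\Delta_t+(\la^2+E)q_t$ and $P_0=P_{0,0}$. We also use the abbreviations
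$$y=\cos s,\qquad \zeta=\tan^2(s/2),\qquad a_*=1/\cos(s/2),\qquad D=\sin s\,\partial_s .$$
Note that $D\zeta=2\zeta$ and $2Da_*=(1-y)a_*$.

\subsection{Complex domains}
Let $S=\{|\Im s|<\rho\}$. Let $U\subset U'\subset U''$ be the hexagons
$$\big\{s:\ |\Im s|<\min\big(\rho,\,(A-|\Re s|)/10\big)\big\}\qquad\text{with } A=\pi/2,\quad \pi/2+\rho,\quad 2 .$$
We add a subscript $\rho$ when the radius needs to be specified. If $\rho'<\rho$, then $\overline{U'_{\rho'}}\subset U'_\rho$. Put $\si=\pi/2-|\Re s|$. On $U$ we have $2\si/\pi\le\Re y\le|y|\le1.01\,\si$.

\subsection{Function spaces}
For a series $f=\sum_{j\in\Z}f_j(s)e^{ij\theta}$ with coefficients holomorphic in one of these domains $\Omega$, let
$$\|f\|_r=\sum_j e^{\rho|j|}\sum_{n=0}^r\jb j^{r-n}\sup_\Omega|f_j^{(n)}| .$$
This defines a Banach space $\cA^r(\Omega)$, in which $\|fh\|_r\le C\|f\|_r\|h\|_r$. For functions of $\theta$ alone one can take $C=1$.

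We say that $f$ is of \emph{type I} if all $f_j$ are even, and real on the real axis. It is \emph{symmetric} if moreover $f_{-j}=f_j$. On the real domain this means that $f$ is real and even in each variable. Let $\cT=\cT_\rho$ be the space of symmetric elements of $\cA^2(S)$ that are $\pi$-periodic in $s$. Let $\cB=\cB_\rho$ be the space of type I elements of $\cA^3(U')$. When we call a map between such real spaces holomorphic, we refer to their complexifications.

\subsection{Admissible triples}
For $(t,\beta)\in\cT\times\cB$ define the type I function
$$\cN_1(t,\beta)=e^{2t}(1+D\beta)-1-i\beta_\theta/\ka\ \in\cA^2(U').$$
A triple $(\rho,t,\beta)$, with $(t,\beta)\in\cT_\rho\times\cB_\rho$, is \emph{admissible} if
$$\rho>\rho_0,\qquad \cN_1(t,\beta)=0,\qquad \|t\|_5+\|\beta\|_5<\eps .$$
Here $\eps>0$ is a small constant depending only on $\ka$. It will be subject to finitely many conditions, the first being that $q_t>0$ on $\T^2$. Cauchy's estimates give the following fact.
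\begin{equation}\label{shrink}
\parbox{0.85\textwidth}{If $(\rho_1,t,\beta)$ is admissible and $\rho_0<\rho'<\rho\le\rho_1$, then every zero of $\cN_1$ close enough to $(t,\beta)$ in $\cT_\rho\times\cB_\rho$ is admissible with radius $\rho'$.}
\end{equation}

\subsection{Peaks}
A function $\phi$ on $\T^2$ \emph{has $N$ peaks} if there are $N$ disjoint closed topological discs such that $\phi<1$ on their boundaries and each disc contains a nondegenerate local maximum with $\phi>1$. This property is open in $C^2$. It implies that $\{\phi=1\}$ and $\{\phi>1\}$ each have at least $N$ components.

\section{Proof of Theorem \ref{main}}

\subsection{Outline of the proof}

The metric is the limit of a sequence of admissible ones. Each is obtained from the previous one by the following proposition, in which $N$ is chosen \emph{after} $l$.

\begin{proposition}\label{step}
Let $(\rho_1,t^\circ,\beta^\circ)$ be admissible and let $\delta>0$. For every sufficiently large $l$ and every $N\ge1$ there is an admissible triple $(\rho_2,t,\beta)$, with $\|t-t^\circ\|_{\cT_{\rho_0}}<\delta$, such that $g_t$ has a symmetric eigenfunction with frequency in $(l,l+1)$ and with $N$ peaks.
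\end{proposition}

To prove it we solve $P_{t,E}\phi=0$ for $|s|<\pi/2$, with $\phi_s=0$ and $\phi$ almost equal to $1$ on the boundary. The unknowns are $t,\beta,E$ and $\phi$. The solution will be close to the sum of a standing wave, which dominates near $\Gamma$, and a Gaussian beam of angular frequency $l$, which dominates elsewhere.

The $m$-th Fourier coefficient of $\phi$ must satisfy three conditions: two on $\Gamma$, and evenness at $s=0$. The missing freedom comes from the products of the Fourier modes of $t$ with the two waves. The product with the standing wave corrects the modes $m\ge l/2$ at $\Gamma$. The product with the beam corrects the modes $m<l$ at $s=0$. The constraint $\cN_1=0$ ensures that the new metric again has Gaussian beams on the whole of $U$, so that the construction can be repeated.

Section \ref{secbeam} constructs the beams and Section \ref{secspaces} introduces the norms. Sections \ref{secode} and \ref{seclinear} solve the linearized problem uniformly in $l$. Proposition \ref{step} is proved in Section \ref{secpeaks}. In Section \ref{secsimple} we make the eigenvalue simple, so that the peaks survive later perturbations, and Section \ref{secfinal} concludes.

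\subsection{Gaussian beams for admissible metrics}\label{secbeam}

For small $\beta\in\cB$ put
$$Z=\zeta e^{2\beta},\qquad a=a_*\,e^{\beta/2}\big((1+D\beta)(1+i\beta_\theta/\ka)\big)^{1/4}.$$
A \emph{reduced polynomial} $G(Z,\theta)$ is a finite real combination of monomials $Z^ne^{ij\theta}$ with $n\ge0$ and $(n,j)\neq(0,0)$. Let $\Pi$ be obtained from $G$ by dividing the coefficient of each monomial by $2(j+2\ka n)$, which is nonzero because $\ka$ is irrational. Set $\widetilde\Delta_t=e^{i\ka\theta/2}\Delta_te^{-i\ka\theta/2}$ and
\begin{equation}\label{defR}
\tilde a=a\,(1+\Pi/\la),\qquad R(t,\beta,E)=(\widetilde\Delta_t+Eq_t)\tilde a-e^{-2t}a\,G(Z,\theta).
\end{equation}

\begin{lemma}\label{beam}
If $t,\beta$ are small and $\cN_1(t,\beta)=0$, then
$P_{t,E}\big(e^{\la\ka y+il\theta}\tilde a\big)=e^{\la\ka y+il\theta}R(t,\beta,E)$.
\end{lemma}

\begin{proof}
Let $\Phi=\ka y+i\theta$ and $V=-\ka D+ie^{-2t}\partial_\theta$. Since $\Phi_s^2+e^{-2t}\Phi_\theta^2=-q_t$, for any function $A$ we have
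$$e^{-\la\Phi}P_{t,E}(e^{\la\Phi}A)=\la\,(2VA+A\Delta_t\Phi)+(\Delta_t+Eq_t)A .$$
The equation $\cN_1=0$ says that $W=\tan(s/2)\,e^{\beta-i\ka\theta}$ satisfies $VW=0$. It also shows that $A=e^{-i\ka\theta/2}a$ satisfies $A^2=2e^tW_s$. Hence
$$e^tA\,(2VA+A\Delta_t\Phi)=\partial_s(e^tA^2\Phi_s)+\partial_\theta(e^{-t}A^2\Phi_\theta)=\partial_s(-2iW_\theta)+\partial_\theta(2iW_s)=0 .$$
Finally $Z=W^2e^{2i\ka\theta}$, so that
\begin{equation}\label{monomial}
V(Z^ne^{ij\theta})=-(j+2\ka n)\,e^{-2t}Z^ne^{ij\theta}
\end{equation}
and $2V\Pi=-e^{-2t}G$. Apply the first identity to $A(1+\Pi/\la)$.
\end{proof}

The next lemma will allow us to make $R$ small. Its proof is the classical expansion in a star-shaped domain.

\begin{lemma}\label{approx}
Let $(\rho,t,\beta)$ be admissible, and let $f\in\cA^1(U')$ be of type I with $f_0(0)=0$. Then $f$ is a locally uniform limit on $U'\times\{|\Im\theta|<\rho\}$ of reduced polynomials $G(Z,\theta)$.
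\end{lemma}

\begin{proof}
Fix $\theta$ and let $W(s)=\tan(s/2)e^{\beta(s,\theta)}$, so that $W'/W=(1+D\beta)/\sin s$. If $\mathbf n$ is the outer unit normal of $U'$, then $\Re(\mathbf n/\sin s)\ge c$ on $\partial U'$. On the slanted edges this holds because $\sin s$ is close to $1$. On the horizontal edges it holds because $\Im\sin(x+i\rho)=\cos x\sinh\rho$ and $|x|\le\pi/2-9\rho$.

For small $\eps$, therefore, $\arg W$ is strictly increasing along $\partial U'$. As $W$ has a single zero, it is univalent onto a domain that is star-shaped about $0$. In particular $W(s)/W(s')\notin[1,\infty)$ for $s\in U'$ and $s'\in\partial U'$. In Cauchy's formula
$$f(s,\theta)=\frac1{2\pi i}\int_{\partial U'}\frac{f(s',\theta)}{1-W(s)/W(s')}\,\frac{dW(s')}{W(s')},$$
use Runge's theorem to replace $1/(1-x)$ by polynomials converging to it locally uniformly off $[1,\infty)$. This approximates $f$ by polynomials in $W$ whose coefficients are periodic and holomorphic in $|\Im\theta|<\rho$.

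Truncate the Fourier series of these coefficients and average over the symmetries of $f$. We obtain real polynomials in $Z=W^2$ and $e^{\pm i\theta}$. Their constant terms are their means over $\{s=0\}$. These tend to $f_0(0)=0$ and can be dropped.
\end{proof}

\subsection{Weighted spaces}\label{secspaces}

For $m\in\Z$ we always write $k=|m|-l$. Define on $U$
\begin{gather*}
\varpi_m=\frac{(\si+1/\jb m)^2}{(\si+1/l)^5},\qquad \psi_m=\rho|m|+2\rho\,(l-|m|)_+\min(1,\si/\si_0),\\
\hY_m=l^{-3}\varpi_me^{-\psi_m},\qquad Y_m=|e^{\la\ka y}|\,\hY_m,\qquad \Lambda_m=(l+|m|+1/\si)(|k|+1/\si),
\end{gather*}
and define the numbers $\nu_m=l^{-3}e^{-\rho(l+|k|)}$ and $d_m=(l+|m|)\jb k$. Then
\begin{equation}\label{W1}
\hY_m\ge\nu_m\varpi_m\ge c\,\nu_m\si^2,\quad c\,d_m\le\Lambda_m\le Cd_m/\si^2,\qquad\text{and}\quad \hY_m\asymp\nu_m\ \text{ for }\si\ge\si_0 .
\end{equation}
Since $2\rho/\si_0\le0.016$ and $\Re y\ge2\si/\pi$, we also have
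\begin{equation}\label{W2}
Y_m\ge c\,l^2(\si+1/\jb m)^2e^{-\rho|m|}e^{l\si/2}.
\end{equation}
Since $\psi_m$ is $\rho$-Lipschitz in $m$,
\begin{equation}\label{W3}
Y_m\le\jb j^2e^{\rho|j|}Y_{m+j},\qquad \si Y_m\le C\jb j e^{\rho|j|}Y_{m+j}.
\end{equation}
For series with coefficients holomorphic in $U$, put
$$\|f\|_Y=\sum_m\sup_U\frac{|f_m|}{Y_m},\qquad \|w\|_X=\|P_0w\|_Y+\sum_m\sup_U\frac{\Lambda_m|w_m|+\si^{-1}|w_m'|}{Y_m}.$$
Let $X$ and $Y$ be the Banach spaces of symmetric series with finite norm. Every $w\in X$ satisfies $w=w_s=0$ at $s=\pm\pi/2$.

We pass from amplitudes to functions by the operator
$$Jh=l^{-3}e^{-\rho l}\,\chi\,e^{\la\ka y}\sum_jh_j(s)\cos\big((l+j)\theta\big),\qquad \chi=(1-e^{-ly})^2 .$$
For $h$ of type I, the sum equals $\Re(e^{il\theta}h)$ on the real domain. Finally, $P_0(e^{\la\ka y}u\,e^{im\theta})=e^{\la\ka y}(L_mu)e^{im\theta}$, where
\begin{equation}\label{Lm}
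L_mu=u''-2\la\ka\sin s\;u'+\big(l^2-m^2-\ka^2/4+\la\ka(1-\cos s)\big)u .
\end{equation}

\begin{lemma}\label{spaces}
The following hold uniformly in $l$.
\begin{enumerate}
\item[(a)] If $h(s)$ is holomorphic in $U$ and $|h|\le e^{l\si/2}$, then $\|hf\|_Y\le Cl^{-2}\|f\|_2$ and $\|yhf\|_Y\le Cl^{-2}\|f\|_1$.
\item[(b)] The map $(t,E)\mapsto P_{t,E}\in\mathcal L(X,Y)$ is holomorphic and bounded on bounded subsets of $\cT\times\R$. For $\|t\|_2\le1$ we have $\|P_{t,E}-P_0\|\le C(\|t\|_2+|E|/l)$.
\item[(c)] $\|Jh\|_Y\le C\|h\|_0$.
\item[(d)] Let $m\ge0$, and let $u$ be even and holomorphic in $U$. Suppose that $d_m|u|+|u'|+|L_mu|\le1$ on $U$, and that $(l+m)|u'|\le1$ where $\si\le\si_0$. Then $w=\nu_m\chi e^{\la\ka y}u\cos m\theta$ satisfies
$$\|w\|_X\le C,\qquad \big\|P_0w-\nu_m\chi e^{\la\ka y}(L_mu)\cos m\theta\big\|_Y\le C/l .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{W2}. For (b), write
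$$P_{t,E}-P_0=(e^{-2t}-1)(\partial_\theta^2+\la^2)+Eq_t+t_s\partial_s-e^{-2t}t_\theta\partial_\theta .$$
We have $|\la^2-m^2|+l\le C\Lambda_m$, and $\cA^2$ acts boundedly on $Y$ by the first inequality in \eqref{W3}. This handles the first two terms. The last two have coefficients in $\cA^1$, and are handled by $|m|\le\si\Lambda_m$ and the second inequality in \eqref{W3}.

The bound $|\chi|+\si|\chi'|\le C\si^2/(\si+1/l)^2\le C\varpi_m$ gives (c), because $m=|l+j|$ implies $|k|\le|j|$.

For (d), note that $\jb m\le Cl\jb k$. Hence $\si+1/\jb k\le C(\si+1/\jb m)/(\si+1/l)$, and
$$\frac{\Lambda_m}{d_m}\big(|\chi|+\si|\chi'|\big)\le C\,\frac{(\si+1/\jb m)(\si+1/\jb k)}{(\si+1/l)^2}\le C\varpi_m .$$
Moreover $\si^{-1}|\chi u'|\le C\varpi_m$ and $\si^{-2}+l/\si\le\Lambda_m$. These inequalities bound the sum in $\|w\|_X$. It remains to estimate
$L_m(\chi u)-\chi L_mu=(\chi''-2\la\ka\sin s\,\chi')u+2\chi'u'$.
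From $|\chi''|+l|\chi'|\le Cl^2e^{-l\si/2}$ and $|\chi'|\le Cl^2\si e^{-l\si/2}$ we get
\begin{equation}\label{chi}
|\chi''|+l|\chi'|\le Cl^{-1}\jb k^2\varpi_m,\qquad |\chi'|\le Cl^{-2}\jb k\varpi_m .
\end{equation}
This gives the bound $C\varpi_m/l$ where $\si\le\si_0$. Where $\si\ge\si_0$, the derivatives of $\chi$ are exponentially small.
\end{proof}

\subsection{Two ordinary differential equations}\label{secode}

Near the vertex $s=\pi/2$ of $U$ we use the variable $z=\pi/2-s$, so that $\si=\Re z$ and $y=\sin z$. Let
$$T=\big\{z:\ |\Im z|<\min\big(\rho,\ \si/10,\ (1/10-\si)/10\big)\big\}.$$
This is a hexagon with real vertices $0$ and $1/10$. It contains the part of $U$ where $\Re s>0$ and $\si\le2\si_0$. On the $m$-th Fourier coefficient, $P_0$ acts as $\partial_z^2-Q_m$, where
$$Q_m=m^2-\la^2+b^2,\qquad b=\la\ka\cos z .$$
For $|z|\le1/8$ we have $|\la^2-b^2|\le\la^2/50$. If $m\ge l/2$ we can therefore define $p=\sqrt{Q_m-b'}$, close to $m$, and $\gamma=p-b$. A direct computation gives
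\begin{equation}\label{factor}
L_m=(\partial_z+b+p)(\partial_z-\gamma)+\gamma',\qquad \gamma=k\,\frac{m+l}{b+p}+O(1),\qquad \Big|\frac{m+l}{b+p}-1\Big|\le\frac1{10}.
\end{equation}
By Cauchy's estimate, $|\gamma'|\le C\jb k$ on $T$.

The first lemma imposes both boundary conditions at $\Gamma$. It uses the standing wave
$$F_*=\cos\big(\la\sqrt{1-\ka^2}\;y\big),$$
which satisfies $|F_*|+l^{-1}|F_*'|+|lyF_*|+|P_0F_*|\le Ce^{l\si/2}$ on $U$.

\begin{lemma}\label{tip}
Let $l$ be large, let $m\ge0$, and let $f$ be holomorphic in $T$ with $|f|\le Y_m$. There are a holomorphic function $\varphi=e^{\la\ka y}u$ on $T$, a number $c_m$, and an even holomorphic function $r$ on $U$, all linear in $f$, such that
$$\varphi''-Q_m\varphi-2\la^2c_mF_*=f+r\quad\text{on }T,$$
and
$$\Lambda_m|\varphi|+\si^{-1}|\varphi'|\le CY_m,\qquad |u'|\le\frac{C\hY_m}{l+m},\qquad |c_m|\le\frac{Ce^{-\rho m}}{\jb m^2},\qquad |r|\le\frac{CY_m}{l^2}.$$
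\end{lemma}

\begin{proof}
Suppose first that $m<l/2$. Take $c_m=0$ and $r=0$, and solve with zero Cauchy data at $z=0$. Since $|Q_m|\le(0.55\,l)^2$, Gronwall's inequality along the segment $[0,z]$ gives
$$|\varphi'(z)|+0.55\,l\,|\varphi(z)|\le\int_0^ze^{0.55\,l|z-z'|}\,Y_m(z')\,|dz'| .$$
On this segment $Y_m(z')\le Ce^{-0.8\,l|z-z'|}Y_m(z)$, so the integral is at most $C\min(\si,1/l)Y_m(z)$. One more integration gives $|\varphi|\le C\min(\si,1/l)^2Y_m$. These are the required bounds.

Now let $m\ge l/2$, and put $\tilde\si=\si+1/m$. We first solve $L_mu^\flat=e^{-\la\ka y}f$, without boundary conditions, with
\begin{equation}\label{flat}
|u^\flat|\le\frac{C\hY_m}{m(|k|+1/\tilde\si)},\qquad |(u^\flat)'|\le\frac{C\hY_m}m .
\end{equation}
Such a function has $|\gamma'u^\flat|\le C\hY_m/l$. By a Neumann series we may therefore omit the term $\gamma'$ in \eqref{factor}.

Solve $(\partial_z+b+p)v=e^{-\la\ka y}f$ with $v(0)=0$. On $[0,z]$ the integral kernel is at most $e^{-(m+l)|z-z'|/2}$, while $\hY_m(z')\le Ce^{l|z-z'|/10}\hY_m(z)$. Thus $|v|\le C\hY_m/m$. Next put
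$$u^\flat(z)=\int_{z_k}^z\exp\Big(\int_{z'}^z\gamma\Big)v(z')\,dz',\qquad z_k=\begin{cases}1/10,&k\ge0,\\ 1/(10|k|),&k<0,\end{cases}$$
where we integrate along the segment. We claim that the integral of $\hY_m$ against the modulus of the kernel is at most $C\hY_m(z)/(|k|+1/\tilde\si)$. Write $\si'=\Re z'$.
\begin{itemize}
\item If $k\ge0$, then $\si'\ge\si$ and the kernel is at most $Ce^{-k(\si'-\si)/2}$. For $k\le l$ the claim follows from $\hY_m\asymp l^{-3}\tilde\si^{-3}e^{-\rho m}$. For $k>l$ it follows from $k\asymp m$ and $\hY_m(z')\le C(1+m(\si'-\si))^2\hY_m(z)$.
\item If $k<0$ and $\si\le2z_k$, the kernel is bounded and $\hY_m\asymp l^{-3}\tilde\si^{-3}e^{-\rho m}$ along the segment. The segment either has slope at most $1/10$ (when $\si\le z_k/2$), or has length $O(\si)$ and $\si'\asymp\si$. In both cases the integral is at most $C\tilde\si\hY_m(z)$, and $\tilde\si|k|\le C$.
\item If $k<0$ and $\si\ge2z_k$, the segment has slope at most $1/5$ and the kernel is at most $Ce^{-|k|(\si-\si')/2}$. Since $\si'\ge z_k$,
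$$\hY_m(z')\le C\big(1+|k|(\si-\si')\big)^3e^{0.016|k|(\si-\si')}\,\hY_m(z).$$
The integral is at most $C\hY_m(z)/|k|$, and $1/\tilde\si\le C|k|$.
\end{itemize}
This proves the claim. Together with $(u^\flat)'=\gamma u^\flat+v$, it gives \eqref{flat}.

It remains to remove the Cauchy data. Let $p_0=\sqrt{Q_m(0)}\asymp m$. The functions $e^{-p_0y}$ and $F_*$ have Cauchy data $(1,-p_0)$ and $(1,0)$ at $z=0$. By \eqref{flat} there are $A_1,A_2=O(Y_m(0)/m^2)$ such that
$$\varphi=e^{\la\ka y}u^\flat-A_1e^{-p_0y}-A_2F_*$$
has zero Cauchy data. On $U$ we have
\begin{align*}
(\partial_z^2-Q_m)e^{-p_0y}&=\big(p_0y-(p_0^2-\la^2\ka^2)y^2\big)e^{-p_0y}=O(1),\\
(\partial_z^2-Q_m)F_*&=-m^2F_*+O(e^{l\si/2}).
\end{align*}
Take $c_m=A_2m^2/(2\la^2)$, and let $r$ collect the remainders. The bounds on $c_m$ and $r$ follow from $Y_m(0)=l^2\jb m^{-2}e^{-\rho m}$ and \eqref{W2}.

For $\si\ge1/m$ we have $\Lambda_m\asymp m(|k|+1/\tilde\si)\le Cm^2$, and the bounds on $\varphi$ and $u'$ follow from \eqref{flat} and \eqref{W2}. For $\si\le1/m$ we have $\Lambda_m\le C\si^{-2}$ and $\varphi''-Q_m\varphi=O(Y_m(0))$. There they follow from Gronwall's inequality and the vanishing of the Cauchy data.
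\end{proof}

The second lemma treats the modes $m\ge l$ across $s=0$.

\begin{lemma}\label{equator}
Let $l$ be large, let $m\ge l$, and let $h$ be even and holomorphic in $U$ with $|h|\le1$. There are an even holomorphic function $u$ on $U$ and a number $E$, linear in $h$, with $E=0$ if $m>l$, such that
$$L_mu+Eq_0a_*=h,\qquad |E|+d_m|u|+|u'|\le C .$$
Moreover $|u'|\le C/m$ on $T$.
\end{lemma}

\begin{proof}
We impose $(\partial_z-\gamma)u=0$ at $z=0$. If $m=l$, we also impose $u=0$ at $s=0$. The even solutions then depend on one parameter, namely $u|_{s=0}$ if $m>l$ and $E$ if $m=l$. The condition at $z=0$ is one affine equation for this parameter. It therefore suffices to prove the bounds a priori, with right-hand sides proportional to $\|h\|$. Here $\|\cdot\|$ is the supremum norm on $U$.

If $m=l$, the equation at $s=0$ and Cauchy's estimate give $|E|\le C(\|h\|+\|u\|)$. So in all cases $\|L_mu\|\le C(\|h\|+\|u\|)$. Integrating \eqref{factor} as in the previous proof, we find on $T$
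\begin{equation}\label{onT}
|(\partial_z-\gamma)u|\le\frac Cm\big(\|h\|+\jb k\|u\|\big),\qquad |u|\le C_1\big|u|_{z=1/10}\big|+C\Big(\frac{\|h\|}{d_m}+\frac{\|u\|}l\Big).
\end{equation}
Fix $A\ge1$ so large that $C_1\exp\big(A(\pi/2-1/10)^2-A(\pi/2-\si_0)^2\big)\le1/2$. Let $s_0=x+i\xi$ be a point where $e^{-A(\Re s)^2}|u(s)|$ attains its maximum on $\overline U$. Then $|u(s_0)|\ge c\|u\|$. We may assume that $u\not\equiv0$. We may also assume that $u$ is holomorphic across the horizontal edges, by decreasing $\rho$ slightly and passing to the limit.

If $\si(s_0)\le\si_0$, then \eqref{onT} gives $\|u\|\le C\|h\|/d_m$. Otherwise $s_0$ lies in $U$ or inside a horizontal edge. At $s_0$ we then have, with derivatives in $s$,
$$u'/u=2Ax-i\alpha\quad\text{with }\alpha\in\R,\ \alpha\xi\ge0,\qquad \Re\,(u'/u)'\le2A .$$
It follows that $\Re(u''/u)\le C$ and $\Re(\sin s_0\cdot u'/u)\ge2Ax\sin x$. By \eqref{Lm},
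$$\Re\frac{L_mu}u(s_0)\le C-4A\la\ka\,x\sin x+\la\ka(1-\cos x\cosh\xi)-(m^2-l^2)\le C-cl|s_0|^2-(m^2-l^2).$$
If $m=l$, then $u$ vanishes at $s=0$, and the Schwarz lemma gives $|s_0|\ge c$. So the right-hand side is at most $-c\,d_m$ for every $m\ge l$. Hence $d_m\|u\|\le C(\|h\|+\|u\|)$, and again $\|u\|\le C\|h\|/d_m$.

The bound on $u'$ in $T$ now follows from \eqref{onT}. For the bound on $U$, integrate $(e^{2\la\ka y}u')'=e^{2\la\ka y}\,O(\|h\|)$ along the segment from $\pi/2$ to $s$, where $\Re s\ge0$. On this segment $\Re y$ is increasing.
\end{proof}

\subsection{The linearized problem}\label{seclinear}

Let $K$ be a bounded linear map from $\cT\times\cB$ to the type I elements of $\cA^1(U)$. It will stand for all lower-order terms. Put
$$M\beta=\tfrac14a_*(\partial_s^2+\partial_\theta^2)(D\beta+i\beta_\theta/\ka),$$
and define $\bL=(\bL_1,\bL_2)$ on $\cT\times\cB\times\R\times X$ by
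\begin{align*}
\bL_1(t,\beta)&=2t+D\beta-i\beta_\theta/\ka,\\
\bL_2(t,\beta,E,w)&=P_0w-2\la^2t^\Gamma F_*+J\big(M\beta+Eq_0a_*+K(t,\beta)\big).
\end{align*}
The target of $\bL$ is the space of pairs $(f^1,f^2)$, with $f^1\in\cA^2(U')$ of type I and $f^2\in Y$.

\begin{proposition}\label{linear}
For every $C_0$ there are $l_0$ and $C$ such that, if $\|K\|\le C_0$ and $l\ge l_0$, then $\bL$ has a linear right inverse of norm at most $C$.
\end{proposition}

We use two standard tools from one complex variable. All our linear constructions preserve evenness and reality on the real axis, after averaging over these symmetries if necessary.

\begin{lemma}[Cousin problem]\label{cousin}
Fix a closed interval $I\subset(0,\pi/2)$ and a smooth function $\eta$ of $|\Re s|$ whose derivative is supported in the interior of $I$. Let $u$ be even and holomorphic on $\Sigma=S\cap\{|\Re s|\in I\}$. There is an even function $v$ on $\{|s|<3\}$, linear in $u$ and holomorphic where $|\Re s|\notin I$, such that
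$$\bar\partial v=u\,\bar\partial\eta\quad\text{in }S,\qquad \|v\|_{W^{r,\infty}}\le C\|u\|_{W^{r,\infty}(\Sigma)}\quad(0\le r\le3).$$
One can arrange that $v/y^4$ satisfies the same bounds. The statement also holds on $\C/\pi\Z$, with $\eta$ and $u$ extended periodically from $|\Re s|\le\pi/2$.
\end{lemma}

\begin{proof}
Extend $u\bar\partial\eta$ across the edges of $S$ by a higher-order reflection, cut it off in $\Im s$, and convolve with $1/(\pi s)$. For the first variant, apply this to $u/y^4$ and multiply by $y^4$. For the second, use the kernel $\pi^{-1}\cot s$.
\end{proof}

\begin{lemma}[Runge approximation]\label{runge}
Fix $\delta>0$, and consider either of the following classes of even holomorphic functions:
\begin{enumerate}
\item[(i)] those bounded by $1$ on the $\rho_0/4$-neighborhood of $U'$;
\item[(ii)] those with $|f|+|f'|\le1$ on $U$.
\end{enumerate}
One can assign to $f$, linearly, a polynomial in $\zeta$ that is within $\delta$ of $f$, in $C^2(U')$ in case (i) and uniformly on $U$ in case (ii). Its degree and coefficients are bounded in terms of $\delta$.
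\end{lemma}

\begin{proof}
Even functions are holomorphic functions of $\zeta$, and the images of the closed hexagons under $\zeta$ have connected complements. In case (i), write Cauchy's formula in $\zeta$ and approximate the kernel by Runge's theorem. In case (ii), first replace $f(s)$ by $f((1-\delta/4)s)$, which is holomorphic near $\overline U$. Uniformity in $\rho$ follows by compactness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Let $\|f^1\|_2+\|f^2\|_Y\le1$. By a Neumann series, it suffices to construct, linearly, a bounded approximate solution of $\bL=(f^1,f^2)$ with error at most $1/2$. We build it as a sum, in five steps:
\begin{itemize}
\item[Step 1:] solve the first equation near the ends of $U'$.
\item[Step 2:] solve the second equation near $\Gamma$. The remaining data then extend to $U''$.
\item[Step 3:] on $U''$, solve the first equation and the negative modes of the second, with a nonperiodic $t$.
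\item[Step 4:] make $t$ periodic.
\item[Step 5:] remove what is left, using $w$ and $E$.
\end{itemize}
The term $K$ is postponed to Step 5. On the $j$-th Fourier coefficient,
$$(\bL_1)_j=2t_j+(D+j/\ka)\beta_j,\qquad (M\beta)_j=\tfrac14a_*(\partial_s^2-j^2)(D-j/\ka)\beta_j .$$
In Steps 1 and 2, $\eta$ is a cutoff equal to $1$ for $\si\le\si_0$ and to $0$ for $\si\ge2\si_0$.

\subsubsection{Step 1: The first equation near the ends}
Solve $(D+j/\ka)\beta_j=f^1_j$ on the translate of $T$ whose outer vertex is $s=\pi/2+\rho$. Integrate from the inner vertex if $j\ge0$, and from the outer vertex if $j<0$. The kernel is at most $Ce^{-c|j||s-s'|}$, so $\jb j|\beta_j|\le C\sup|f^1_j|$. The equation then gives the bounds on derivatives required in $\cA^3$.

Extend by evenness and put $\beta^{(1)}_j=\eta\beta_j-v_j$, with $v_j$ from Lemma \ref{cousin}. Then $\beta^{(1)}$ is bounded in $\cB$. Where $\si<\si_0$, the coefficients of $f^1-\bL_1(0,\beta^{(1)})$ are $(D+j/\ka)v_j$. This remainder therefore extends to a bounded element of $\cA^2(U'')$.

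\subsubsection{Step 2: The second equation near $\Gamma$}
The function $f=f^2-JM\beta^{(1)}$ is bounded in $Y$. We treat each of its coefficients with $m\ge0$, normalized so that $|f_m|\le Y_m$, and sum afterwards. Let $u,c_m,r$ be given by Lemma \ref{tip}. For $\si_0\le\si\le2\si_0$, \eqref{W1} and the equation give
$$d_m|u|+(l+m)|u'|+|u''|\le C\nu_m .$$
Take $v$ from Lemma \ref{cousin}, so that $v/y^4$ obeys these same bounds, and put $w_m=e^{\la\ka y}(\eta u-v)$. By Lemma \ref{tip} and \eqref{W1}, $\Lambda_m|w_m|+\si^{-1}|w_m'|\le CY_m$ on $U$. Consider the holomorphic function
$$h=\nu_m^{-1}e^{-\la\ka y}\big(f_m+r-(w_m''-Q_mw_m)+2\la^2c_mF_*\big).$$
It is bounded for $\si\ge\si_0$. For $\si<\si_0$ it equals $\nu_m^{-1}L_mv$. Hence it extends to $U''$, with $|h|\le C|y|^2$. In particular $|(1-\chi)h|\le C\si^2e^{-l\si/2}\le Cl^{-5}\varpi_m$ on $U$.

Summing over the modes gives a bounded $w^{(1)}\in X$. The numbers $c_m$ give a bounded $t^{(1)}\in\cT$ that depends only on $\theta$. We have shown that
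$$f-P_0w^{(1)}+2\la^2t^{(1)}F_*=Jh^2+O(l^{-2})\quad\text{in }Y,$$
with $h^2$ bounded in $\cA^0(U'')$. Also, $h^1=f^1-\bL_1(t^{(1)},\beta^{(1)})$ is bounded in $\cA^2(U'')$.

\subsubsection{Step 3: The negative modes}
For real $n\ge1$, the equation $(D+n)\beta=h$ has on $U''$ the holomorphic solution
$$\beta(s)=\int_0^1\Big(\frac{\tan(rs/2)}{\tan(s/2)}\Big)^{n}\,\frac{s\,h(rs)}{\sin(rs)}\,dr .$$
Since $\Re(s/\sin s)\ge1/2$ on $U''$, the first factor has modulus at most $r^{n/2}$. Thus $n|\beta|\le C\sup|h|$. Derivatives are estimated by Cauchy's formula near $s=0$ and by the equation elsewhere. So $(D+|j|/\ka)^{-1}$ maps $\cA^2(U'')$ boundedly to $\cA^3(U'')$ on the modes $j\ne0$.

Likewise, for $j\ne0$ the formula
$$\alpha(s)=-\frac1{2|j|}\Big(\int_{-2}^se^{-|j|(s-s')}h(s')\,ds'+\int_s^2e^{-|j|(s'-s)}h(s')\,ds'\Big)$$
solves $\alpha''-j^2\alpha=h$, and maps $\cA^0(U'')$ boundedly to $\cA^2(U'')$.

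For $j<0$ we have $D-j/\ka=D+|j|/\ka$. We can therefore choose $\beta^{(2)}_j$ with $(M\beta^{(2)})_j=h^2_j$. Then define
\begin{align*}
\hat t_j=\hat t_{-j}&=\tfrac12\big(h^1_j-(D+j/\ka)\beta_j^{(2)}\big)&&(j<0),\\
\beta^{(2)}_j&=(D+j/\ka)^{-1}(h_j^1-2\hat t_j)&&(j>0),
\end{align*}
and $\hat t_0=h_0^1/2$, $\beta_0^{(2)}=0$. The function $\hat t$ is symmetric, the pair $(\hat t,\beta^{(2)})$ is bounded in $\cA^2(U'')\times\cA^3(U'')$, and $\bL_1(\hat t,\beta^{(2)})=h^1$.

\subsubsection{Step 4: Restoring periodicity}
Now let $\eta$ equal $1$ for $\si\ge2\rho_0$ and $0$ for $\si\le\rho_0$. Apply the periodic form of Lemma \ref{cousin} to each $\hat t_j$, and form the $\pi$-periodic holomorphic function $\eta\hat t_j-v_j$. Subtract its value at $\pi/2$. For $j=0$, also add the multiple of $y^2$ that makes it agree with $\hat t_0$ at $s=0$. This defines a bounded $t^{(2)}\in\cT$ that vanishes on $\Gamma$. Hence $t^{(2)}$ enters $\bL_2$ only through $K$.

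Each difference $\hat t_j-t_j^{(2)}$ is holomorphic on the $\rho_0/4$-neighborhood of $U'$, and bounded there by $C\sup|\hat t_j|$. Indeed, where $\si>2\rho_0$ it equals $v_j$ plus the entire corrections just made. Where $\si\le3\rho_0$, the points of $U'$ satisfy $|\Im s|\le2\rho/5$, so they lie well inside $U''$.

By Lemma \ref{runge}(i), up to an error of norm $C\delta$ in $\cA^2(U')$, the coefficients of $2(\hat t-t^{(2)})$ are polynomials in $\zeta$ of degree at most $n_0(\delta)$. The one with $j=0$ can be taken without constant term. Fix $\delta$ so that the error is at most $1/4$. We have
$$(D+j/\ka)\zeta^n=(2n+j/\ka)\zeta^n,$$
and $|2n+j/\ka|\ge c\jb j$ for $n\le n_0$ and $(n,j)\ne(0,0)$. Dividing term by term gives a bounded $\beta^{(3)}\in\cB$, whose coefficients are polynomials in $\zeta$ of degree at most $n_0$. With $t=t^{(1)}+t^{(2)}$ and $\beta=\beta^{(1)}+\beta^{(2)}+\beta^{(3)}$, we obtain
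$$\|\bL_1(t,\beta)-f^1\|_2\le1/4 .$$

\subsubsection{Step 5: The remaining error}
Up to $O(l^{-2})$, the remainder $f^2-\bL_2(t,\beta,0,w^{(1)})$ equals
$$J\big(h^2-M\beta^{(2)}-M\beta^{(3)}-K(t,\beta)\big).$$
The function $h^2-M\beta^{(2)}$ has only modes $j\ge0$. The other two terms are bounded in $\cA^0(U)$ together with their $s$-derivatives. So the remainder has the form
$$\sum_{m\ge0}A_m\,\nu_m\chi e^{\la\ka y}h_m(s)\cos m\theta,$$
where $\sum|A_m|\le C$, $|h_m|\le1$ for all $m$, and $|h_m|+|h_m'|\le1$ for $m<l$.

The terms with $m\ge l$ are removed, up to $O(1/l)$, by Lemmas \ref{equator} and \ref{spaces}(d). This also determines $E$.

For $m<l$, use Lemma \ref{runge}(ii) to replace $h_m$ by $a_*$ times a polynomial in $\zeta$ of degree at most $n_1$. We choose $n_1$, independently of $l$, so that the total error in $Y$ is at most $1/8$. By \eqref{Lm},
$$L_m(a_*\zeta^n)=-\big(k(l+m)+4\la\ka n\big)\,a_*\zeta^n+O(1)\qquad(n\le n_1).$$
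For large $l$, the factor in parentheses has modulus at least $c\,d_m$. This is clear if $|k|\ge10n_1$. For each of the finitely many other $k<0$, the factor divided by $2l$ tends to $k+2\ka n\neq0$. Dividing by this factor gives, up to a bounded multiple, functions $u$ as in Lemma \ref{spaces}(d). They remove the terms with $m<l$, up to $O(1/l)$.

The total error is at most $3/8+O(1/l)$, which proves Proposition \ref{linear}.
\end{proof}

\subsection{Creating the peaks}\label{secpeaks}

\begin{proof}[Proof of Proposition \ref{step}]
Fix $\rho\in(\rho_0,\rho_1)$. All spaces are taken with this radius, unless $\rho_1$ is indicated. A superscript $\circ$ denotes evaluation at $(t^\circ,\beta^\circ)$.

\subsubsection{The approximate solution}
Since $e^{2t}q_t=1$ at $s=0$, there is a real $E^\circ$ such that
$$H=e^{2t^\circ}\big(\widetilde\Delta_{t^\circ}a^\circ/a^\circ+E^\circ q_{t^\circ}\big)$$
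has $H_0(0)=0$. By admissibility, $|E^\circ|$ and the norm of $H$ in $\cA^2(U'_{\rho_1})$ are bounded by a constant depending only on $\ka$. Lemma \ref{approx} gives a sequence of reduced polynomials $G$ with $G(Z^\circ,\theta)\to H$ locally uniformly at radius $\rho_1$, and hence in $\cA^2(U')$. We will use one member of this sequence in \eqref{defR}, far enough along that $\|G(Z^\circ,\theta)-H\|_2\le1$.

Let $\mathsf q=(q_{t^\circ})^\Gamma$ and
$$F=\cos(\la\sqrt{\mathsf q}\,y)=\sum_{n\ge0}\frac{(-1)^n(\la y)^{2n}}{(2n)!}\,\mathsf q^n .$$
Then $F=1$ and $F_s=0$ on $\Gamma$. For small $\eps$ we have $\|\mathsf q^n\|_4\le100^{-n}$ and $\|\mathsf q^n-(1-\ka^2)^n\|_4\le C\eps n\,100^{-n}$. Also $|\la y|^{2n}/(2n)!\le25^ne^{l\si/4}$. So \eqref{W2} can be applied term by term, even with additional powers of $1+l\si$. Since $\si^2\Lambda_m\le C(1+l\si)^2\jb m^2$, we obtain
\begin{equation}\label{Fest}
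\|F-F_*\|_X\le C\eps,\qquad \|P_{t^\circ,E^\circ}F\|_Y\le Cl^{-2}.
\end{equation}
For the second bound we used the identity
$$F_{ss}+\la^2q_{t^\circ}F=\la^2(q_{t^\circ}-\mathsf q+y^2\mathsf q)F-yF_y ,$$
together with $q_{t^\circ}-\mathsf q\in y^2\cA^2(U)$ and $t^\circ_s\in y\cA^2(U)$. These inclusions hold because $t^\circ$ is holomorphic near $\pm\pi/2$ and even about these points.

\subsubsection{The nonlinear map}
Define
$$\cN_2(t,\beta,E,w)=P_{t,E}(F+w)+JR(t,\beta,E)+\mathcal C(t,\beta),$$
where
$$\mathcal C=\chi^{-1}J\big((\chi''+t_s\chi'-2\la\ka\sin s\,\chi')\,\tilde a+2\chi'\tilde a_s\big)$$
is the commutator of $P_{t,E}$ with $\chi$, applied to the beam. By Lemma \ref{beam},
\begin{equation}\label{exact}
\cN_1(t,\beta)=0\quad\Longrightarrow\quad \cN_2=P_{t,E}(F+w+J\tilde a).
\end{equation}
We study $\cN=(\cN_1,\cN_2)$ near $x^\circ=(t^\circ,\beta^\circ,E^\circ,0)$.

For fixed $G$, the amplitudes $\tilde a$ and $a\Pi$ are bounded holomorphic functions of $\beta$ with values in $\cA^2(U)$. By \eqref{chi}, $\mathcal C$ is $O_G(1/l)$ in $Y$, together with its first two derivatives. The same is true of the contribution of $\Pi/\la$ to $JR$. We claim that:
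\begin{enumerate}
\item[(i)] $\|\cN(x^\circ)\|\le C\|G(Z^\circ,\theta)-H\|_2+O_G(1/l)$;
\item[(ii)] $\|d\cN(x^\circ)-\bL\|\le C\eps+O_G(1/l)$, for some $K$ with $\|K\|\le C_0$, where $C$ and $C_0$ depend only on $\ka$;
\item[(iii)] $\|d^2\cN\|\le C^\circ+O_G(1/l)$ on a ball about $x^\circ$, where $C^\circ$ and the radius of the ball are independent of $G$ and $l$.
\end{enumerate}
Claim (i) follows from \eqref{Fest} and the definition of $H$.

For (ii), it is clear that $d\cN_1=\bL_1+O(\eps)$. By Lemma \ref{spaces}(b) and \eqref{Fest}, the derivative of $P_{t,E}(F-F_*+w)$ is $P_0\dot w+O(\eps+1/l)$. Next,
\begin{equation}\label{PF}
P_{t,E}F_*=P_0F_*+t_sF_*'+\la^2(e^{-2t}-1)F_*+Eq_tF_* .
\end{equation}
We have $\dot t_s\in y\cA^1(U)$ and $\dot t-\dot t^\Gamma\in y\cA^2(U)$. By Lemma \ref{spaces}(a), the derivative of \eqref{PF} is therefore $-2\la^2\dot t^\Gamma F_*+O(\eps+1/l)$.

It remains to differentiate $(\widetilde\Delta_t+Eq_t)a-e^{-2t}aG$. The terms that contain $\dot E$ or three derivatives of $\dot\beta$ add up to $M\dot\beta+\dot Eq_0a_*+O(\eps)$ in $\cA^0(U)$. Let $K$ be the sum of all the others. They contain at most one derivative of $\dot t$ or two derivatives of $\dot\beta$. Their coefficients are bounded in $\cA^1(U)$ by a constant depending only on $\ka$. This includes the coefficient in the variation of $G(Z,\theta)$, which is
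$$2Z^\circ G_Z(Z^\circ,\theta)\,\dot\beta=\frac{D\big[G(Z^\circ,\theta)\big]}{1+D\beta^\circ}\,\dot\beta .$$
This proves (ii).

For (iii), by Cauchy's estimates in Banach spaces it suffices to bound the remaining terms on a fixed complex ball. Lemma \ref{spaces} and \eqref{PF} do this for all of them except $G(Z,\theta)$. The map $(s,\theta)\mapsto(Z^\circ,\theta)$ is open. Hence our sequence of polynomials is locally uniformly bounded on the open set that is the image of $U'_{\rho_1}\times\{|\Im\theta|<\rho_1\}$. If $\|\beta-\beta^\circ\|_3$ is small, $s\in U$ and $|\Im\theta|\le\rho$, then $(Z,\theta)$ stays in a fixed compact subset of this set, with $\theta$ taken modulo $2\pi$. So $G(Z(s,\theta),\theta)$ and its first two $\theta$-derivatives are bounded independently of $G$. Its Fourier coefficients are then $O(e^{-\rho|j|}\jb j^{-2})$, and it is bounded in $\cA^0(U)$. This proves (iii).

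Let $\mathbf R$ be the right inverse given by Proposition \ref{linear}. The bound on its norm depends only on $\ka$. We require $\eps$ to be so small that $C\eps\|\mathbf R\|\le1/8$ in (ii). Now choose, in this order, an arbitrarily small $r>0$, then $G$, then any sufficiently large $l$. By (i)--(iii) we can arrange that
\begin{equation}\label{contraction}
f\longmapsto f-\cN(x^\circ+\mathbf Rf)
\end{equation}
has Lipschitz constant at most $1/4$ on the ball $\|f\|\le r$, and has norm at most $r/4$ at $f=0$. Its fixed point would give an eigenfunction that is critical along all of $\Gamma$.

\subsubsection{Breaking up the critical curve}
From now on $l$ is fixed. Let $N$ be given, and put
$$\vartheta_t(\theta)=A_t\int_0^\theta e^{t^\Gamma},\qquad B_t=\cos(N\vartheta_t),$$
where $A_t$ is chosen so that $\vartheta_t(2\pi)=2\pi$. Then $B_t$ is a symmetric element of $\cA^3$, depending holomorphically on $t$ near $t^\circ$, and
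$$\Delta_tB_t=-e^{-2t}\big(N^2A_t^2e^{2t^\Gamma}B_t+(t-t^\Gamma)_\theta\,\partial_\theta B_t\big)\in\cA^2(U)+y\cA^1(U).$$
By Lemma \ref{spaces}(a), $(t,E)\mapsto P_{t,E}B_t$ is a bounded Lipschitz map into $Y$ on our ball. So for all sufficiently small $\tau>0$, the map \eqref{contraction} remains a contraction of the ball when $\tau P_{t,E}B_t$ is added to $\cN_2$.

Its fixed point gives $(t,\beta,E,w)$ within $Cr$ of $x^\circ$, with $\cN_1(t,\beta)=0$. By \eqref{exact}, the symmetric function
$$\phi=F+w+J\tilde a+\tau B_t$$
solves $P_{t,E}\phi=0$ for real $\theta$ and $-\pi/2<s<\pi/2$. It is $C^1$ up to the boundary, and
$$\phi=1+\tau\cos(N\vartheta_t),\qquad \phi_s=0\qquad\text{at }s=\pm\pi/2 .$$
Thus $\phi$ is a weak solution on $\T^2$, and hence an eigenfunction of $g_t$. Its eigenvalue $\la^2+E$ lies in $(l^2,(l+1)^2)$, since $E$ is bounded and $l$ is large. If $r$ was chosen small enough, then $\|t-t^\circ\|_{\cT_{\rho_0}}<\delta$, and by \eqref{shrink} the pair $(t,\beta)$ is admissible with a radius $\rho_2<\rho$.

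As $\tau\to0$, the functions $\phi$ stay bounded on $\T^2$, and hence bounded in $C^3$ by elliptic estimates. On $\Gamma$ the equation gives $\phi_{ss}=-(\la^2+E)q_t+o(1)$. So there is $\si_*>0$, independent of small $\tau$, such that $\phi_{ss}\le-1$ for $|s-\pi/2|\le\si_*$. Take $\tau<\si_*^2/2$. Then $\phi<1$ on the two edges of this band, and on the $N$ transversal segments where $\cos(N\vartheta_t)=-1$.

These segments cut the band into $N$ rectangles. Each rectangle contains a point of $\Gamma$ where $\cos(N\vartheta_t)=1$. At that point
$$\phi>1,\qquad \nabla\phi=0,\qquad \phi_{s\theta}=0,\qquad \phi_{ss}<0,\qquad \phi_{\theta\theta}<0 .$$
Shrinking the rectangles slightly shows that $\phi$ has $N$ peaks.
\end{proof}

\subsection{Making the eigenvalue simple}\label{secsimple}

\begin{proposition}\label{simple}
In Proposition \ref{step} one can require in addition that the eigenvalue be simple in the space of symmetric functions.
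\end{proposition}

\begin{proof}
Among all triples and eigenfunctions $\phi$ satisfying the conclusion of Proposition \ref{step}, choose one for which the space $\cE$ of symmetric eigenfunctions with the same eigenvalue $\mu^2$ has minimal dimension. Suppose that $\dim\cE\ge2$.

We work at a slightly smaller radius. Proposition \ref{linear} with $K=0$ gives a bounded right inverse of $\bL_1$, and hence of $d\cN_1=\bL_1+O(\eps)$. So $\mathcal M=\{\cN_1=0\}$ is a smooth Banach manifold near $(t,\beta)$. By \eqref{monomial},
$$d\cN_1\big(\dot t,\,Z^ne^{ij\theta}\big)=2e^{2t}\dot t+(2n+j/\ka)Z^ne^{ij\theta}.$$
Let $\dot t$ be $\sin^2s$ times a symmetric trigonometric polynomial on $\T^2$. Lemma \ref{approx}, applied to $2e^{2t}\dot t$, gives $\dot\beta$ for which $d\cN_1(\dot t,\dot\beta)$ is arbitrarily small. Correcting with the right inverse, we see that $\dot t$ is a limit of first components of tangent vectors to $\mathcal M$.

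By the perturbation theory of an isolated eigenvalue \cite[Chapters II and VII]{Kato}, the symmetric eigenpairs near $\mu^2$ at a nearby point $x\in\mathcal M$ correspond smoothly to the eigenpairs of a self-adjoint operator $\mathsf M(x)$ on $\cE$. At the base point $\mathsf M=\mu^2I$, and
$$\langle d\mathsf M(\dot t,\dot\beta)\,u,v\rangle=\int_{\T^2}\dot t\;\Big(e^tu_sv_s-e^{-t}u_\theta v_\theta+\mu^2(e^{-t}+\ka^2e^t\sin^2s)\,uv\Big)\,ds\,d\theta .$$
We claim that for nonzero $u,v\in\cE$ this cannot vanish for all tangent vectors. If it did, the expression in parentheses would vanish identically, by the density just proved. On $\Gamma$ we have $u_s=v_s=0$, so we would get
$$u_\theta v_\theta=\mu^2(1+\ka^2e^{2t})\,uv\qquad\text{on }\Gamma .$$
The restrictions of $u$ and $v$ to $\Gamma$ are analytic. They are not identically zero, by uniqueness in the Cauchy problem. Let $|u|$ attain its maximum on $\Gamma$ at $\theta_0$. As $\theta\downarrow\theta_0$, the quotient $u_\theta/u$ is nonpositive and tends to $0$, while $v_\theta/v$ is either bounded or positive. So their product cannot have a positive limit. This proves the claim.

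Let $\mathcal S$ be the span of $I$ and the range of $d\mathsf M$. By the claim, $\mathcal Su=\cE$ for every nonzero $u\in\cE$. In particular $\mathcal S$ contains a nonscalar operator. Subtracting one of its eigenvalues gives a nonzero element of $\mathcal S$ that annihilates some $u\ne0$. Hence $\dim\mathcal S>\dim\cE$, and there is a nonzero $\mathsf B\in\mathcal S$ with $\mathsf B\phi=0$.

Since $\mathcal S\phi=\cE$, the map $(x,z)\mapsto(\mathsf M(x)-z)\phi$ is a submersion at the base point. Its zero set therefore contains a curve $(x(\tau),z(\tau))$ along which
$$\mathsf M(x(\tau))-z(\tau)=\tau\mathsf B+o(\tau).$$
For small $\tau\neq0$, the eigenvalue $z(\tau)$ has multiplicity less than $\dim\cE$ among symmetric functions. It has an eigenfunction $C^2$-close to $\phi$, and this eigenfunction has $N$ peaks. By \eqref{shrink}, this contradicts minimality.
\end{proof}

\subsection{The final step}\label{secfinal}

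\begin{proof}[Proof of Theorem \ref{main}]
We construct nested closed balls $\mathcal K_0\supset\mathcal K_1\supset\cdots$ in $\cT_{\rho_0}$, whose centers come from admissible triples. Start with the triple $(2\rho_0,0,0)$, and let $\mathcal K_0$ be a ball about $0$ on which $q_t>0$.

Given $\mathcal K_{j-1}$, apply Proposition \ref{simple} to its center, with $\delta$ equal to half its radius, with a large $l_j\ge j$, and with $N_j\ge\omega(l_j+1)$. We obtain an admissible triple whose metric has a symmetric eigenfunction with frequency in $(l_j,l_j+1)$ and with $N_j$ peaks. The eigenvalue is simple among symmetric functions. So it varies continuously with $t\in\cT_{\rho_0}$, and its eigenfunction can be chosen to vary continuously in $C^2$. Hence there is a closed ball $\mathcal K_j\subset\mathcal K_{j-1}$ about the new point, of positive radius at most $2^{-j}$, on which such an eigenfunction exists.

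The balls have a common point $t$. This function is holomorphic for $|\Im s|,|\Im\theta|<\rho_0$, so $g_t$ is a real-analytic metric. For every $j$ it has an eigenfunction with frequency $\mu_j\in(l_j,l_j+1)$ and with $N_j\ge\omega(\mu_j)$ peaks.
\end{proof}

\section{Sums of eigenfunctions and the Klein bottle}

\begin{proof}[Proof of Corollary \ref{courant}]
We may assume that $(n_k)$ is positive and increasing. Apply Theorem \ref{main} with $\omega(\mu)=n_{1+\lfloor\mu^3\rfloor}$. Let $k_j$ be the number of eigenvalues not exceeding $\mu_j^2$. By Weyl's law, $k_j\le\mu_j^3$ for large $j$. The function $\phi_j-1$ is a combination of the first $k_j$ eigenfunctions, and it has at least $\omega(\mu_j)\ge n_{k_j}$ nodal domains.
\end{proof}

To justify Remark \ref{klein}, lift $g_t$ and the $\phi_j$ to $\R\times(\R/2\pi\Z)$. They are invariant under $(s,\theta)\mapsto(s+\pi,-\theta)$, so they descend to the Klein bottle. The band $0<s<\pi$ embeds in the quotient. It contains all the peaks, provided that we require them throughout to lie in this band, as the ones constructed in Section \ref{secpeaks} do.

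\end{document}
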